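\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\EXPSPACE}{\textup{EXPSPACE}}

\begin{document}

\title[On the Fuchs criterion in several variables]{On the Fuchs criterion in several variables and the complexity of regular holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a cyclic module $D/I$ over the Weyl algebra in $n$ variables is regular holonomic if and only if $2^n-1$ ordinary differential operators, obtained from $I$ by a substitution and an elimination, satisfy the classical conditions of Fuchs. Nothing is assumed about the support or the singular locus. We deduce that regular holonomicity can be decided in polynomial time when $n$ is fixed, and in exponential space in general. We also show that the problem is \EXPSPACE--complete, already for operators of degree three, and that so are the problems of deciding whether $D/I$ is holonomic, has finite rank, or is zero.
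\end{abstract}

\maketitle

\section{Introduction}

Regular holonomic $D$--modules extend to several variables the ordinary differential equations with regular singular points studied by L. Fuchs. Their theory was developed by P. Deligne \cite{Del} for connections, and in general by M. Kashiwara and T. Kawai \cite{KK}, Z. Mebkhout and J. Bernstein (see \cite{HTT}). They are the modules to which the Riemann--Hilbert correspondence and the series algorithms of \cite{SST} apply.

We write $D=\C\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ for the Weyl algebra, with $n\ge1$. The \emph{degree} of an operator is its total degree in $x$ and $\partial$, and its \emph{order} is its degree in $\partial$. The \emph{rank} of a module $M$ is the dimension of $\C(x)\otimes_{\C[x]}M$ over $\C(x)$. Regularity is meant in the algebraic sense, which includes the behavior at infinity, and the zero module counts as regular holonomic.

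The problem we consider is the following: given $P_1,\dots,P_r\in D$ generating a left ideal $I$, decide whether $D/I$ is regular holonomic. For one operator in one variable, the criterion of Fuchs reads the answer off the coefficients. In several variables the usual definitions refer to all the composition factors of $D/I$, or to all its restrictions to curves, or to the existence of a special good filtration.

Several parts of this problem have been treated. The slopes along a given smooth hypersurface, which measure the irregularity there \cite{LM}, can be computed by the method of A. Assi, F.J. Castro-Jim\'enez and M. Granger \cite{ACG}. T. Oaku \cite{Oaku} decides regular specializability along a given linear subvariety. The closest earlier work is that of A. Steiner \cite{Ste}, who characterizes the regularity of a meromorphic connection by Gr\"obner deformations and obtains an algorithm for that case. A general holonomic module, however, may have irregular composition factors supported on subvarieties of any dimension. One could try to reach them by stratifying and restricting. But the cost of the restriction algorithm \cite[Chapter 5]{SST} depends on integer roots of $b$--functions, and these are not bounded in terms of $n$ and the degrees of the $P_i$. We know of no earlier complexity bound, upper or lower, for the general problem.

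Our criterion uses the following subalgebras. For a nonempty subset $J\subseteq\{1,\dots,n\}$, let $B_J\subset D$ be generated by the $x_i$ with $i\notin J$, the $\partial_j$ with $j\in J$, and the partial Euler operator
$$E_J=\sum_{j\in J}\partial_jx_j .$$
Let $j_0=\max J$, let $y=(y_i)_{i\neq j_0}$ be parameters, and put $y_{j_0}=1$. The substitution
\begin{equation}\label{rho}
\rho_J:\qquad x_i\mapsto y_i\ \ (i\notin J),\qquad \partial_j\mapsto y_j\partial_t\ \ (j\in J),\qquad E_J\mapsto\partial_tt
\end{equation}
turns each $P\in B_J$ into an ordinary differential operator in $t$ over the field $\C(y)$. It describes the action of $P$ on the Radon transform in the variables indexed by $J$. We say that $P$ is \emph{$J$--Fuchsian} if $\rho_J(P)$ is nonzero and satisfies the conditions of Fuchs at every point of the projective line.

In Theorem \ref{criterion} we prove that $D/I$ is regular holonomic if and only if $I$ contains a $J$--Fuchsian operator for every nonempty $J$. Holonomicity need not be assumed, and no subset $J$ can be left out (Example \ref{all-needed}).

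In Section \ref{sec-upper} we make the criterion effective. If the $P_i$ have degree at most $d$, then for each $J$ it is enough to examine one ordinary operator, of degree at most $(4d)^{4^n}$, which is found in a single Gr\"obner basis (Theorem \ref{effective}). No stratification, $b$--function or generic choice is needed. It follows that regular holonomicity is decidable in exponential space, and for fixed $n$ in time polynomial in $r$, $d$ and the length of the coefficients (Theorem \ref{upper}).

In Section \ref{sec-lower} we prove the matching lower bound. Regular holonomicity is \EXPSPACE--complete, and so are holonomicity, finiteness of the rank, vanishing of the rank and the equality $I=D$ (Theorem \ref{complete}). Doubly exponential degree bounds for Gr\"obner bases in $D$ are due to A. Chistov and D. Grigoriev \cite{CG} and to M. Aschenbrenner and A. Leykin \cite{AL}. As these authors note, lower bounds for Gr\"obner bases are inherited from polynomial rings, where they go back to E. Mayr and A. Meyer \cite{MM}. That argument does not apply to our five properties, because for an ideal with constant coefficients they depend only on its zero set. In particular, the commutative counterpart of $I=D$ has single exponential degree bounds \cite{Kol} and lies in the counting hierarchy \cite{AGS}. The problem in the Weyl algebra is therefore strictly harder.

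\section{Preliminaries on Fuchsian operators, regular connections and Gr\"obner bases}

This section collects the known results on which the proofs depend, together with two elementary consequences.

\medskip
\noindent{\em Fuchsian operators.}

Let $F$ be a field of characteristic zero and let $D_1(F)=F\langle t,\partial_t\rangle$.

\begin{definition}
An operator $L=\sum_{i=0}^mp_i(t)\partial_t^i\in D_1(F)$ with $p_m\ne0$ is \emph{Fuchsian} if, for all $i<m$,
\begin{equation}\label{fuchs}
p_m\text{ divides }s^{m-i}p_i\qquad\text{and}\qquad \deg p_i\le\deg p_m-(m-i),
\end{equation}
where $s\in F[t]$ is the squarefree part of $p_m$ and $\deg0=-\infty$. An element of a $D_1(F)$--module is \emph{Fuchsian} if some Fuchsian operator annihilates it. A module, not necessarily finitely generated, is \emph{Fuchsian} if all its elements are.
\end{definition}

Nonzero polynomials in $t$ and powers of $\partial_t$ are Fuchsian operators. The conditions (\ref{fuchs}) are not affected by an extension of $F$. They depend only on the quotients $p_i/p_m$, so they make sense in $F(t)\langle\partial_t\rangle$.

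A finite dimensional differential module over $F(t)$ is \emph{regular} if, at each closed point of $\PP^1_F$, it has a lattice over the local ring that is stable under $p\,\partial_t$. Here $p$ is the irreducible polynomial of the point, and $p=t$ at infinity. Regular modules are stable under subquotients and extensions. The theorem of Fuchs says that $L$ is Fuchsian if and only if $F(t)\langle\partial_t\rangle/F(t)\langle\partial_t\rangle L$ is regular (see \cite[II.1]{Del}, \cite[\S11]{Katz}). In particular, a product of two operators is Fuchsian if and only if both factors are.

\begin{lemma}\label{one-variable}
Let $N$ be a $D_1(F)$--module.
\begin{enumerate}
\item[i)] The Fuchsian elements of $N$ form a submodule.
\item[ii)] If $L$ is a Fuchsian operator and $Lw$ is a Fuchsian element, then $w$ is Fuchsian.
\item[iii)] For a field extension $F\subseteq F'$, $N$ is Fuchsian if and only if $F'\otimes_FN$ is.
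\item[iv)] $N$ is Fuchsian if and only if $N[\partial_t^{-1}]$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $w$ is Fuchsian exactly when its image in $F(t)\otimes_{F[t]}N$ generates a finite dimensional regular differential module. This gives i). The monic operator of least order annihilating that image, as well as its existence, is unchanged by extension of $F$. Together with i), this gives iii). Item ii) holds because products of Fuchsian operators are Fuchsian. Finally, every element of the kernel or the cokernel of $N\to N[\partial_t^{-1}]$ is annihilated by a power of $\partial_t$, so iv) follows from ii).
\end{proof}

\noindent{\em Regular connections and regular holonomic modules.}

An algebraic integrable connection $\cE$ on a smooth complex variety $U$ is \emph{regular} if its restriction to every smooth curve has regular singularities at infinity. This depends only on the restriction of $\cE$ to a dense open set. Let $Y$ be a prime divisor of a normal compactification of $U$, with local ring $(\mathcal O,\mathfrak m)$. Then $\cE$ is \emph{regular along $Y$} if its generic fiber has an $\mathcal O$--lattice stable under a derivation $\theta$ such that $\theta\mathcal O\subseteq\mathfrak m$ and $\theta\mathfrak m\not\subseteq\mathfrak m^2$.

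\begin{theorem}[{\cite[II.4]{Del}, \cite[Theorem 1.1.1]{And}}]\label{deligne}
If $\cE$ is regular along every boundary divisor of one normal compactification of $U$, then $\cE$ is regular.
\end{theorem}

The boundary is not required to have normal crossings. We say that a property holds at a \emph{very general} point of an affine space if it holds outside a countable union of hypersurfaces.

\begin{lemma}\label{lines}
Let $\cW$ be an integrable connection on a dense open set $V\subseteq\C^e$. If, for each $m$, its restriction to a very general line parallel to the $m$--th axis is regular, then $\cW$ is regular.
\end{lemma}

\begin{proof}
We may assume that $V$ is affine, that $\cW$ is free, and that both are defined over a countable field $k$. Fix $m$, and let $x'$ denote the coordinates other than $x_m$. A very general value of $x'$ defines an embedding $k(x')\to\C$. By Lemma \ref{one-variable} iii), applied to this embedding and to $k(x')\subset\C(x')$, the generic fiber of $\cW$ is a regular differential module over $\C(x')(x_m)$.

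A boundary divisor of $V$ in $(\PP^1)^e$ is given either by $x_m=\infty$ or by an irreducible polynomial $p$ involving $x_m$, for some $m$. Its local ring is that of a closed point of $\PP^1_{\C(x')}$. Hence $\cW$ is regular along it, with $\theta=x_m\partial_m$ or $\theta=p\,\partial_m$, and Theorem \ref{deligne} applies.
\end{proof}

Every simple holonomic module is the minimal extension of an integrable connection on a smooth dense open subset of its support, and this support is irreducible \cite[Theorem 3.4.2]{HTT}. A holonomic module is \emph{regular} if the connections attached in this way to its composition factors are regular. The cohomology modules of direct and inverse images of regular holonomic modules are regular holonomic \cite[Theorem 6.1.5]{HTT}. If $\pi$ is a finite \'etale map, then $\cE$ is a direct summand of $\pi^*\pi_*\cE$, and therefore
\begin{equation}\label{etale}
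\cE\text{ is regular}\iff\pi_*\cE\text{ is regular}.
\end{equation}

\medskip
\noindent{\em Degree bounds.}

\begin{theorem}[{\cite[Theorem 0.1 and Corollary 0.3]{AL}}]\label{AL}
Let $P_1,\dots,P_r\in D$ have degree at most $d$, and put $\delta=2(d^2/2+d)^{2^{2n-1}}$. For any monomial order, the left ideal generated by the $P_i$ has a Gr\"obner basis whose elements have degree at most $\delta$. Every $P$ in this ideal can be written as $\sum Q_iP_i$ with $\deg Q_i\le\deg P+\delta$.
\end{theorem}

\section{Characterizing regular holonomic ideals}

Fix a nonempty $J$, and put $J'=J\setminus\{j_0\}$ and $K=\C(y)$. Consider the commutative subalgebra
$$T=\C[x_i,\partial_j:\ i\notin J,\ j\in J],$$
so that $B_J=\bigoplus_{k\ge0}TE_J^k$. Let $\Sigma$ be the set of nonzero elements of $T$ that are homogeneous in the $\partial_j$. After a Fourier transform in the variables of $J$, the ring $T$ becomes the ring of polynomial functions. So $\Sigma$ is an Ore set in $D$, and the functor
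$$\cR_J(M):=\Sigma^{-1}M=\Sigma^{-1}T\otimes_TM$$
from $D$--modules to $\Sigma^{-1}D$--modules is exact.

We use the classical quantized Legendre transformation, which underlies the Radon transform of $D$--modules (see \cite{Bry}). In $\Sigma^{-1}D$ put
\begin{equation}\label{legendre}
\begin{aligned}
t&=\partial_{j_0}^{-1}E_J, &\partial_t&=\partial_{j_0},\\
y_j&=\partial_{j_0}^{-1}\partial_j, &\partial_{y_j}&=-\partial_{j_0}x_j &&(j\in J'),\\
y_i&=x_i, &\partial_{y_i}&=\partial_i &&(i\notin J).
\end{aligned}
\end{equation}
Let $\Sigma'$ be the set of products $g(y)\partial_t^m$ with $0\ne g\in\C[y]$ and $m\geq 0$. It contains $\Sigma$, and its elements are Fuchsian operators over $K$.

\begin{lemma}\label{weyl}
The elements {\rm(\ref{legendre})} are canonical generators of a Weyl algebra $D'$ in $n$ variables, and $\Sigma^{-1}D=\Sigma'^{-1}D'$. The resulting inclusion $B_J\subset D_1(K)$ is $\rho_J$. For each $L\in D_1(K)$ there is $\sigma\in\Sigma$ with $\sigma L\in B_J$.
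\end{lemma}

\begin{proof}
For $j\in J$ we have $[\partial_j,E_J]=\partial_j$ and $[x_j,E_J]=-x_j$. Hence $[\partial_t,t]=1$. The $y_i$ and $\partial_{y_i}$ commute with $E_J$ and with $\partial_t$, and so with $t$. For $j,l\in J'$ we have $[\partial_{y_j},y_l]=[\partial_l,x_j]$, and the remaining relations are clear. Since the Weyl algebra is simple, $D'$ is isomorphic to it.

The elements of $\Sigma'$ are units of $\Sigma^{-1}T=K[\partial_t^{\pm1}]$, so $\Sigma'^{-1}D'\subseteq\Sigma^{-1}D$. The opposite inclusion follows from $\Sigma\subseteq\Sigma'$ and
\begin{equation}\label{inverse}
\partial_j=y_j\partial_t,\quad \partial_tx_j=-\partial_{y_j}\quad(j\in J'),\qquad
\partial_tx_{j_0}=\partial_tt+\sum_{j\in J'}y_j\partial_{y_j}.
\end{equation}
The formulas (\ref{rho}) hold by construction. Finally, $\bigoplus_kK[\partial_t^{\pm1}]E_J^k$ is a ring containing $D_1(K)$, and the denominators of any of its elements can be cleared on the left.
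\end{proof}

In particular, $\cR_J(M)$ is a $D_1(K)$--module.

\begin{proposition}\label{generator}
Let $M=D/I$ and let $u$ be the class of $1$ in $\cR_J(M)$. The following are equivalent:
\begin{enumerate}
\item[i)] $I$ contains a $J$--Fuchsian operator.
\item[ii)] $u$ is Fuchsian.
\item[iii)] $\cR_J(M)$ is Fuchsian.
\end{enumerate}
Moreover, $I\cap B_J\ne0$ if and only if a nonzero element of $D_1(K)$ annihilates $u$.
\end{proposition}

\begin{proof}
The elements of $I\cap B_J$ annihilate $u$. Conversely, let $Lu=0$ with $0\ne L\in D_1(K)$. Choose $\sigma\in\Sigma$ with $\sigma L\in B_J$. The class of $\sigma L$ in $M$ maps to zero in $\Sigma^{-1}M$, so $\sigma_1\sigma L\in I\cap B_J$ for some $\sigma_1\in\Sigma$. This operator is nonzero, and it is Fuchsian if $L$ is. This proves i)$\Leftrightarrow$ii) and the last assertion.

For ii)$\Leftrightarrow$iii) it suffices to see that the Fuchsian elements form a $\Sigma^{-1}D$--submodule. By Lemma \ref{one-variable} i) and ii), they are stable under $D_1(K)$ and under $\partial_t^{-1}$. If $Lw=0$ with $L$ Fuchsian, then
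$$L\,\partial_{y_i}w=-[\partial_{y_i},L]\,w\in D_1(K)w .$$
So $L\partial_{y_i}w$ is Fuchsian, and hence so is $\partial_{y_i}w$. By Lemma \ref{weyl} the operators considered generate $\Sigma^{-1}D$.
\end{proof}

We now compare $\cR_J$ with restriction and integration. For $c=(c_i)_{i\ne j_0}\in\C^{n-1}$ put
$$H_c=\{x_i=c_i:\ i\notin J\}\subseteq\C^n,\qquad \ell_c=x_{j_0}+\sum_{j\in J'}c_jx_j,$$
and
$$M_c=M\Big/\Big(\sum_{i\notin J}(x_i-c_i)M+\sum_{j\in J'}(\partial_j-c_j\partial_{j_0})M\Big).$$
This is a $D_1(\C)$--module on which $t$ acts as $\ell_c$ and $\partial_t$ as $\partial_{j_0}$. Using $\ell_c$ as a coordinate in place of $x_{j_0}$, one sees that $M_c$ is obtained by taking $H^0$ of the inverse image of $M$ on $H_c$, and then $H^0$ of the direct image under $\ell_c:H_c\to\C$.

\begin{lemma}\label{specialization}
Let $M$ be a finitely generated $D$--module. For very general $c$, the module $\cR_J(M)$ is Fuchsian if and only if $M_c$ is Fuchsian.
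\end{lemma}

\begin{proof}
Write $M=\C\otimes_kM_k$, where $M_k$ is a module over the Weyl algebra of a countable field $k\subset\C$. Put $F=k(y)$. The construction of $\cR_J$ over $k$ gives a $D_1(F)$--module $N=F[\partial_t^{\pm1}]\otimes_{T_k}M_k$, and $\cR_J(M)=K\otimes_FN$.

Suppose that the $c_i$ are algebraically independent over $k$. Then $y\mapsto c$ embeds $F$ in $\C$, and
$$\C\otimes_FN=\C[\partial_t^{\pm1}]\otimes_{T_k}M_k=\C[\partial_t^{\pm1}]\otimes_TM=M_c[\partial_t^{-1}]$$
as $\C[\partial_t^{\pm1}]$--modules. Since
$$E_J=\partial_{j_0}\ell_c+\sum_{j\in J'}(\partial_j-c_j\partial_{j_0})x_j,$$
the actions of $\partial_tt$ on the two sides agree on the image of $M_k$. Both have the same commutation relation with $\partial_t$, so they agree everywhere. The identification is thus $D_1(\C)$--linear, and we conclude by Lemma \ref{one-variable} iii) and iv).
\end{proof}

One direction of the next lemma is the counting argument of \cite[Lemma 4.1]{Zei}.

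\begin{lemma}\label{holonomic}
The module $D/I$ is holonomic if and only if $I\cap B_J\ne0$ for every nonempty $J$.
\end{lemma}

\begin{proof}
The operators of degree at most $2m$ in $B_J$ form a space of dimension at least $\binom{m+n+1}{n+1}$. If $D/I$ is holonomic, the image of this space in $D/I$ has dimension $O(m^n)$. Hence $I\cap B_J\neq0$.

Conversely, assume that all these intersections are nonzero. Suppose that the characteristic variety of $D/I$ has a component $\Lambda\subseteq T^*\C^n$ of dimension greater than $n$. This component is conic, and it is involutive \cite[Theorem 2.3.1]{HTT}. The principal symbol of a nonzero element of $B_J$ is a nonzero polynomial in the $n+1$ functions
\begin{equation}\label{functions}
x_i\ \ (i\notin J),\qquad \xi_j\ \ (j\in J),\qquad e_J=\sum_{j\in J}x_j\xi_j .
\end{equation}
So for every nonempty $J$ their differentials are linearly dependent on the tangent space at each smooth point of $\Lambda$.

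Since $\dim\Lambda>n$, the form $\alpha=\sum\xi_idx_i$ does not vanish identically on $\Lambda$. Choose a smooth point $p$ such that $\alpha$ is nonzero on $T_p\Lambda$. The symplectic orthogonal $W$ of $T_p\Lambda$ is contained in $T_p\Lambda$. The Euler vector $v=\sum\xi_i\,\partial/\partial\xi_i$ lies in $T_p\Lambda$ and not in $W$. Thus $W_1=W\oplus\C v$ is isotropic.

Choose $J$ so that the $dx_i$ with $i\notin J$ restrict to a basis of the span of $dx_1|_{W_1},\dots,dx_n|_{W_1}$, and let
$$W_2=\{dx_i=0\ (i\notin J),\quad d\xi_j=0\ (j\in J)\}.$$
A vector in $W_1\cap W_2$ is annihilated by all the $dx_i$, so it has the form $\sum_{i\notin J}\eta_i\,\partial/\partial\xi_i$. It is orthogonal to $W_1$, so $\sum_{i\notin J}\eta_idx_i$ vanishes on $W_1$, and $\eta=0$. Hence $W_1\cap W_2=0$. In particular $J\neq\emptyset$, since otherwise $v\in W_2$.

The symplectic form identifies $W$ with the conormal space of $\Lambda$ at $p$, the vector $v$ with $\pm\alpha$, and $W_2$ with the span of the $dx_i$ $(i\notin J)$ and $d\xi_j$ $(j\in J)$. Since the sum $W+\C v+W_2$ is direct, these $n$ differentials and $\alpha$ are independent on $T_p\Lambda$. But $de_J-\alpha$ is a combination of these $n$ differentials. So the differentials of (\ref{functions}) are independent on $T_p\Lambda$, a contradiction.
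\end{proof}

\begin{theorem}\label{criterion}
For any left ideal $I\subseteq D$ the following are equivalent:
\begin{enumerate}
\item[i)] $D/I$ is regular holonomic.
\item[ii)] For every nonempty $J\subseteq\{1,\dots,n\}$, the ideal $I$ contains a $J$--Fuchsian operator.
\item[iii)] For every nonempty $J\subseteq\{1,\dots,n\}$, the module $\cR_J(D/I)$ is Fuchsian.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions ii) and iii) are equivalent by Proposition \ref{generator}. If $D/I$ is regular holonomic, then so is every $(D/I)_c$, by stability under inverse and direct images. A regular holonomic $D_1(\C)$--module is Fuchsian, so Lemma \ref{specialization} gives i)$\Rightarrow$iii).

Assume now ii) and iii). By Lemma \ref{holonomic}, $D/I$ is holonomic. Let $M$ be one of its composition factors. Since $\cR_J$ is exact, $\cR_J(M)$ is Fuchsian for every $J$. We have to prove that $M$ is regular. Let $Z$ be its support and let $e=\dim Z$. If $e=0$ there is nothing to prove, so let $e\geq1$.

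Choose $G\subseteq\{1,\dots,n\}$ such that $(x_i)_{i\in G}$ is a transcendence basis of $\C(Z)$. There is a nonzero $g\in\C[x_i:i\in G]$ with the following two properties. The projection
$$\pi:U=Z\cap\{g\ne0\}\longrightarrow V=\{g\ne0\}\subseteq\C^G$$
is finite and \'etale. On $\{g\ne0\}\subseteq\C^n$, the module $M$ is the direct image of an integrable connection $\cE$ on $U$. We must show that $\cE$ is regular.

Fix $m\in G$ and let $J$ be the complement of $G\setminus\{m\}$. Choose very general values $c_i$ for $i\notin J$. They determine $H_c$, which meets $U$ transversally in a smooth curve $C$. This curve is the preimage under $\pi$ of a very general line parallel to the $m$--th axis. We claim that
\begin{equation}\label{claim}
\cE|_C\text{ is regular}.
\end{equation}

Since $\dim(Z\setminus U)\le e-1$, the set $Z_c=Z\cap H_c$ is the union of $C$ and finitely many points. Let $M'=M/\sum_{i\notin J}(x_i-c_i)M$. This module on $H_c$ is supported on $Z_c$. By base change \cite[Theorem 1.7.3]{HTT}, on $\{g\ne0\}$ it is the direct image of $\cE|_C$.

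Next choose very general values $c_j$ for $j\in J'$. By Lemma \ref{specialization}, $M_c$ is Fuchsian. Moreover, the linear form $\ell_c$ vanishes at none of the finitely many points at infinity of $Z_c$, so $\ell_c:Z_c\to\C$ is finite. Take $0\ne h\in\C[t]$ such that $C'=Z_c\cap\{h(\ell_c)\ne0\}$ is contained in $C$ and is \'etale over $\{h\neq0\}$. Then $C'$ is dense in $C$, and it is a smooth closed subvariety of $H_c\cap\{h(\ell_c)\ne0\}$. On this open set $M'$ is the direct image of $\cE|_{C'}$, by Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT}. Composing direct images, we get
$$M_c[h^{-1}]\simeq(\ell_c|_{C'})_*(\cE|_{C'}).$$
As $M_c$ is Fuchsian, this connection is regular. Now (\ref{etale}) proves (\ref{claim}).

By (\ref{claim}) and (\ref{etale}), the restriction of $\pi_*\cE$ to a very general line parallel to the $m$--th axis is regular. This holds for all $m\in G$, so $\pi_*\cE$ is regular by Lemma \ref{lines}. A last application of (\ref{etale}) shows that $\cE$ is regular.
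\end{proof}

\begin{example}
Let $n=2$ and $\kappa\in\C$. Put $f=x_2-x_1^2$ and $\vartheta=\partial_1+2x_1\partial_2$, and let $I$ be generated by $f$ and $\vartheta-\kappa$. The module $D/I$ is supported on a parabola and has rank zero. The operators $\partial_1^2f$ and $\partial_2f$ are $\{1\}$--Fuchsian and $\{2\}$--Fuchsian, respectively. For $J=\{1,2\}$ the ideal contains
$$P=\vartheta^2-\kappa^2+4\partial_2^2f=\partial_1^2+(4E_J+2)\partial_2-\kappa^2,$$
and
$$\rho_J(P)=(4t+y_1^2)\partial_t^2+6\partial_t-\kappa^2 .$$
For $\kappa=0$ this operator is Fuchsian, so $D/I$ is regular holonomic. For $\kappa\neq0$ it fails the condition at infinity. In that case $D/I$ is indeed irregular, being the direct image of the connection generated by $e^{\kappa x_1}$ on the parabola.
\end{example}

\begin{example}\label{all-needed}
Fix $J$ and $m\in J$. Let $I$ be generated by $x_m^2\partial_m+1$, the $x_j$ with $j\in J\setminus\{m\}$, and the $\partial_i$ with $i\notin J$. Then $D/I$ is holonomic and irregular. Let $G\ne J$ be nonempty. If $G$ contains some $i\notin J$, then $\partial_i$ is $G$--Fuchsian. If $G$ omits some $j\in J\setminus\{m\}$, then $x_j$ is $G$--Fuchsian. In the remaining case $G=J\setminus\{m\}$, and $E_G\in I$ is $G$--Fuchsian. So each of the $2^n-1$ conditions in Theorem \ref{criterion} is needed, even for holonomic modules.
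\end{example}

\section{Degree bounds and a decision procedure}\label{sec-upper}

Let $I$ be generated by $P_1,\dots,P_r$, of degree at most $d$, where $d\ge1$. For a fixed $J$ we keep the notation of Lemma \ref{weyl}.

\begin{lemma}\label{substitution}
The operators $P_i'=\partial_t^{\,d}P_i$ belong to $D'$, where they have degree at most $3d$.
\end{lemma}

\begin{proof}
Each monomial of $P_i$ is a product $z_1\cdots z_d$ in which every factor is $1$ or a canonical generator of $D$. We have
\begin{equation}\label{telescope}
\partial_t^{\,d}z_1\cdots z_d=(\partial_t^{\,d}z_1\partial_t^{1-d})(\partial_t^{\,d-1}z_2\partial_t^{2-d})\cdots(\partial_tz_d).
\end{equation}
The factor $\partial_t^{k+1}z\partial_t^{-k}$ equals $\partial_tz+k$ if $z=x_{j_0}$, and $\partial_tz$ otherwise. By (\ref{inverse}) it lies in $D'$ and has degree at most $3$.
\end{proof}

\begin{definition}
Let $I'_J\subseteq D'$ be the left ideal generated by $P_1',\dots,P_r'$. We denote by $L_J$ a nonzero element of least order in
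$$I'_J\cap\C[y,t]\langle\partial_t\rangle,$$
and we put $L_J=0$ if this intersection is zero.
\end{definition}

By Euclidean division, $L_J$ is a right factor in $K(t)\langle\partial_t\rangle$ of every element of the intersection. In particular it is unique up to a factor in $\C(y,t)^*$.

\begin{theorem}\label{effective}
Put $\Delta=(4d)^{4^n}$, and let $J$ run over the nonempty subsets of $\{1,\dots,n\}$.
\begin{enumerate}
\item[i)] $D/I$ is holonomic if and only if all the $L_J$ are nonzero.
\item[ii)] $D/I$ is regular holonomic if and only if all the $L_J$ are Fuchsian.
\item[iii)] One can choose $L_J=\sum_iQ_iP_i'$ with $\deg L_J\le\Delta$ and $\deg Q_i\le2\Delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The ideals $I$ and $I_J'$ generate the same left ideal of $\Sigma^{-1}D=\Sigma'^{-1}D'$. So an operator $L\in\C[y,t]\langle\partial_t\rangle$ annihilates $u\in\cR_J(D/I)$ if and only if $\sigma L\in I_J'$ for some $\sigma\in\Sigma'$. By Proposition \ref{generator}, $L_J\ne0$ is then equivalent to $I\cap B_J\ne0$, and i) follows from Lemma \ref{holonomic}.

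Since the elements of $\Sigma'$ are Fuchsian, $u$ is Fuchsian if and only if $I'_J\cap\C[y,t]\langle\partial_t\rangle$ contains a Fuchsian operator. A right factor of such an operator is Fuchsian, so this happens if and only if $L_J$ is Fuchsian. Now ii) follows from Proposition \ref{generator} and Theorem \ref{criterion}.

For iii), suppose $L_J\neq0$. Take a lexicographic order on $D'$ in which the $\partial_{y_i}$ come first and $\partial_t$ comes next. In a Gr\"obner basis of $I_J'$, some element has leading monomial dividing that of $L_J$. This element lies in $\C[y,t]\langle\partial_t\rangle$ and its order is at most that of $L_J$, so it can replace $L_J$. The bounds follow from Theorem \ref{AL} and Lemma \ref{substitution}, because
$$2\big(9d^2/2+3d\big)^{2^{2n-1}}\le(16d^2)^{2^{2n-1}}=\Delta. \qedhere$$
\end{proof}

Assume from now on that the $P_i$ have integer coefficients of at most $\tau$ bits. We pass from degree bounds to space bounds by parallel linear algebra, as K. K\"uhnle and E. Mayr \cite{KM} do for polynomial ideals. Iterated products of integer matrices, and bases of kernels of integer matrices, are computable by logspace uniform circuits of polynomial size and polylogarithmic depth \cite{BGH,Mul}. The class NC of such functions is closed under composition. Its members can be evaluated in polynomial time, and also in polylogarithmic work space \cite{Bor}.

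\begin{theorem}\label{upper}
Put $S=r\tau(4d)^{n4^n}$. Each of the following properties can be decided in time $S^{O(1)}$, and also in work space $(\log S)^{O(1)}$:
\begin{enumerate}
\item[a)] $D/I$ is regular holonomic;
\item[b)] $D/I$ is holonomic;
\item[c)] $D/I$ has finite rank;
\item[d)] $D/I$ has rank zero;
\item[e)] $I=D$.
\end{enumerate}
In particular, for fixed $n$ they are decidable in time polynomial in $r$, $\tau$ and $d$.
\end{theorem}

\begin{proof}
There are $S^{O(1)}$ monomials of degree $\Delta^{O(1)}$ in $2n$ variables, and fewer than $S$ subsets $J$. It suffices to treat each $J$ by a bounded number of stages, each of which is in NC on data of size $S^{O(1)}$.

First we write down the matrix of the map $(Q_1,\dots,Q_r)\mapsto\sum Q_iP_i'$ on tuples of degree at most $2\Delta$. By (\ref{telescope}), each column is an integer combination of products of at most $2\Delta+d$ explicit operators of degree at most $3$. These products are computed as iterated products of the matrices of left multiplication, truncated in degree $2\Delta+3d$.

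Next, for each $m\le\Delta$, we compute a basis of the space of tuples whose image lies in $\Q[y,t]\langle\partial_t\rangle$ and has order at most $m$ and degree at most $\Delta$. These linear conditions have rational coefficients, so nothing is lost by working over $\Q$. By Theorem \ref{effective} iii), $L_J=0$ if all the basis vectors have image zero. Otherwise a nonzero image for the least possible $m$ can serve as $L_J$. This decides b).

It remains to check (\ref{fuchs}) for $L_J=\sum_{i\le m}p_i\partial_t^i$. The degree conditions are read off directly. To find $s$, consider the linear equation
$$s\,\frac{\partial p_m}{\partial t}=q\,p_m$$
in polynomials $s,q\in\Q[y,t]$ of degree at most $\Delta$, and take a nonzero solution with $\deg_ts$ minimal. The denominator of the logarithmic derivative of $p_m$ is its squarefree part in $\Q(y)[t]$. So $s$ is that squarefree part, up to a factor in $\Q(y)^*$. Now let $f=s^{m-i}p_i\neq0$, and let $\gamma\in\Q[y]$ be the leading coefficient of $p_m$. By pseudo-division, $p_m$ divides $f$ in $\Q(y)[t]$ if and only if $\gamma^{1+\deg_tf}f=q\,p_m$ for some $q\in\Q[y,t]$. This is a linear system in the coefficients of a polynomial of degree $\Delta^{O(1)}$. This decides a).

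Finally, the rank is finite if and only if $I$ meets each $\C[x]\langle\partial_i\rangle$ nontrivially. It is zero if and only if $I\cap\C[x]\ne0$, and $I=D$ if and only if $I\cap\C\ne0$. Theorem \ref{AL} bounds the degree of a nonzero element of each of these intersections, and of its cofactors, as in Theorem \ref{effective} iii). So c), d) and e) are decided by the first two stages, applied to $I$ itself.
\end{proof}

\section{On the hardness of holonomicity and regularity}\label{sec-lower}

We simulate counter machines by linear differential systems. Doubly exponential bounds are produced by repeated squaring, with all the calls to one level sharing a single copy of that level. This idea is due to R. Lipton \cite{Lip} and to Mayr and Meyer \cite{MM}. They need to control what can be reached from one configuration, whereas we need the entire module to vanish when the machine does not halt. For this reason every auxiliary unknown below will be uniquely determined, in every module.

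A \emph{system} is a finite set of homogeneous linear equations, in finitely many unknowns, with coefficients in a Weyl algebra. We consider its solutions in an arbitrary left module $W$. If $Y$ is a set of variables, we write $W^Y$ for the common kernel of the $\partial_y$, $y\in Y$, and we call its elements \emph{independent of $Y$}. The next statement is the Fourier transform of Kashiwara's lemma.

\begin{lemma}\label{polynomial}
The multiplication map $\C[Y]\otimes_\C W^Y\to W$ is injective. An element of $W$ is annihilated by $\partial_y^N$ for all $y\in Y$ if and only if it is the image of a polynomial of degree less than $N$ in each $y\in Y$.
\end{lemma}

\begin{proof}
By induction we may take $Y=\{y\}$. Applying $\partial_y^m$ to $\sum_{a\le m}y^aw_a$, with $w_a\in W^Y$, gives $m!\,w_m$. This proves injectivity and one implication. If $\partial_y^Nw=0$, then $w-y^{N-1}\partial_y^{N-1}w/(N-1)!$ is annihilated by $\partial_y^{N-1}$. The other implication follows by induction on $N$.
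\end{proof}

We may therefore compare coefficients of such polynomials and evaluate them. Operators in the other variables act on the coefficients.

Fix $k\ge1$ and put $N_i=2^{2^i}$. Take pairwise disjoint sets of variables $Z_i$ and $Y_i$ for $0\le i\le k$, with $|Z_i|=4$, and with $|Y_i|=16$ for $i<k$. The size of $Y_k$ is fixed later. Put $X_i=\bigcup_{l<i}(Z_l\cup Y_l)$. We call $w\in W$ \emph{$i$--bounded} if it is independent of $X_i$ and $\partial_z^{N_i}w=0$ for all $z\in Z_i$.

If $Y=\{y_1,\dots,y_m\}$ and $g_1,\dots,g_m\in W^Y$, we call $w=\sum y_jg_j$ their \emph{packing} by $Y$. Then $g_j=\partial_{y_j}w$. In particular, a packing by $Y_i$ is $i$--bounded if and only if all the $g_j$ are.

\begin{lemma}\label{squaring}
For $0\le i\le k$ there is a system $\cG_i$, with a distinguished unknown $w_i$, that has the following property for every module $W$. An element of $W$ is the value of $w_i$ in a solution if and only if it is $i$--bounded, and that solution is then unique. The system has $O(i+1)$ unknowns and $O(i^2+1)$ equations, whose coefficients are operators of degree at most $2$.
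\end{lemma}

\begin{proof}
The system $\cG_0$ consists of the equations $\partial_z^2w_0=0$, $z\in Z_0$. Given $\cG_i$ with $i<k$, put $N=N_i$ and choose two distinct variables $u,v\in Z_i$. We add an unknown $w=w_{i+1}$, and four unknowns $e,f,g,h$ for each $z\in Z_{i+1}$. We require that $w$ be independent of $X_{i+1}$, that the other sixteen new unknowns be independent of $Y_i$, and that $w_i$ be their packing by $Y_i$. For each $z\in Z_{i+1}$ we also impose
\begin{gather}
v\partial_vg=(N-1)g,\qquad g=e+(v-1)h,\qquad \partial_ve=0,\label{first}\\
(1-v\partial_z)f=w+ue-vg.\label{second}
\end{gather}
This defines $\cG_{i+1}$. By induction, the equations of $\cG_i$ say exactly that the sixteen unknowns are $i$--bounded, and they determine all the older unknowns from these.

Take a solution and fix $z$. Then $e,f,g,h$ are polynomials of degree less than $N$ in $u$ and in $v$. The first equation in (\ref{first}) says that $g$ involves only the power $v^{N-1}$. Evaluating the second at $v=1$, we find
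\begin{equation}\label{gh}
g=v^{N-1}e,\qquad h=(1+v+\dots+v^{N-2})e .
\end{equation}
Put $f_0=w+ue$, which is independent of $v$. Equation (\ref{second}) becomes $(1-v\partial_z)f=f_0-v^Ne$. Comparing powers of $v$ gives
\begin{equation}\label{fe}
f=\sum_{b<N}v^b\partial_z^bf_0,\qquad e=\partial_z^Nf_0 .
\end{equation}
Thus $(1-u\partial_z^N)f_0=w$. Being a coefficient of $f$, the element $f_0$ has degree less than $N$ in $u$. Comparing powers of $u$ gives
\begin{equation}\label{fzero}
f_0=\sum_{a<N}u^a\partial_z^{Na}w,\qquad \partial_z^{N^2}w=0 .
\end{equation}
Since $N^2=N_{i+1}$, the element $w$ is $(i+1)$--bounded, and it determines the solution.

Conversely, let $w$ be $(i+1)$--bounded. For each $z$, define $f_0$ by (\ref{fzero}), then $f,e$ by (\ref{fe}), and then $g,h$ by (\ref{gh}). These elements are $i$--bounded and independent of $Y_i$. They satisfy (\ref{first}). They also satisfy (\ref{second}), because $\partial_z^{N^2}w=0$ gives $f_0=w+ue$.
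\end{proof}

A \emph{counter machine} has three counters with values in the nonnegative integers, and finitely many states. One state is initial and one is the halting state. Every state other than the halting state carries one instruction. An \emph{increment} adds one to a specified counter and moves to a specified state. A \emph{test} moves to one specified state if a specified counter is zero, and otherwise subtracts one from that counter and moves to a second specified state. The machine starts with all counters at zero.

The following problem is \EXPSPACE--hard:
\begin{equation}\label{halting}
\begin{gathered}
\text{given a counter machine and $k\geq1$ in unary,}\\
\text{does the machine halt in fewer than $N_k$ steps?}
\end{gathered}
\end{equation}
Indeed, a Turing machine using space $s$ is simulated by a counter machine whose counters stay below $2^{O(s)}$, and the input word can be built into polynomially many states (see \cite{FMR}, \cite{MM}). Replace rejection by an infinite loop. A halting computation repeats no configuration, so for exponential $s$ it has fewer than $N_k$ steps, with $k$ polynomial in the length of the word.

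\begin{proposition}\label{simulation}
From an instance of {\rm(\ref{halting})} one can construct in polynomial time a Weyl algebra $D$, and generators of degree at most $3$ of a left ideal $I\subseteq D$, with the following property. If the answer is negative, then $D/I=0$. If it is positive, then $D/I\simeq\C[x]e^{\ell}$ for a nonzero linear form $\ell$.
\end{proposition}

\begin{proof}
Write $Z_k=\{z_0,z_1,z_2,z_3\}$. The exponent of $z_0$ will record the time, and the other three exponents will record the counters. Take an unknown $c$, an unknown $\phi_q$ for each state $q$, and two more unknowns $\phi_q^0,\phi_q^+$ for each test state. Let $Y_k$ have one variable for each of these unknowns.

Let $\cS$ be the system consisting of $\cG_k$ and the following equations. The new unknowns are independent of $Y_k$, and $w_k$ is their packing by $Y_k$. The unknown $c$ is independent of $Z_k$. If $q$ tests the counter $j$, then
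\begin{equation}\label{test}
\phi_q=\phi_q^0+z_j\phi_q^+,\qquad \partial_{z_j}\phi_q^0=0 .
\end{equation}
Finally, for every state $p$,
\begin{equation}\label{step}
\phi_p=\varepsilon_pc+z_0\sum\psi ,
\end{equation}
where $\varepsilon_p$ is $1$ for the initial state and $0$ for the others. The sum has one term $\psi$ for each transition from a state $q$ to $p$. That term is $z_j\phi_q$ for an increment of the counter $j$, it is $\phi_q^0$ for the zero branch of a test, and it is $\phi_q^+$ for the other branch.

Let $X=X_{k+1}$ be the set of all the variables. By Lemma \ref{squaring}, the equations of $\cG_k$ and the packing say that the new unknowns are polynomials in $Z_k$, of degree less than $N_k$ in each variable, with coefficients in $W^X$. They determine the other unknowns uniquely from these. In particular $c\in W^X$. Equation (\ref{test}) says that $\phi_q^0=\phi_q|_{z_j=0}$ and $\phi_q^+=(\phi_q-\phi_q^0)/z_j$.

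By induction on $m$, equation (\ref{step}) now determines the coefficient of $z_0^m$ in $\phi_p$. It is $z_1^{a_1}z_2^{a_2}z_3^{a_3}c$ if after $m$ steps the machine is in state $p$ with counters $(a_1,a_2,a_3)$. In all other cases, including the case where the machine has halted earlier, it is zero.

If the machine performs at least $N_k$ steps, the bound on the degree in $z_0$ forces $c=0$, and the whole solution vanishes. If it halts in fewer than $N_k$ steps, its counters also stay below $N_k$. The formulas above then give exactly one solution for each $c\in W^X$. So the space of solutions of $\cS$ in $W$ is $0$ in the negative case and $W^X$ in the positive case, functorially in $W$.

We next pass to a single unknown $\phi$, by packing all the unknowns of $\cS$ with a new set of variables $Y=\{y_j\}$. Packings are characterized by the equations
$$\partial_{y_j}\partial_{y_l}\phi=0,\qquad \phi=\sum_jy_j\partial_{y_j}\phi .$$
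To these we add the equations of $\cS$, with the $j$--th unknown replaced by $\partial_{y_j}\phi$. We obtain operators of degree at most $3$, generating a left ideal $I_0$ of the Weyl algebra $D_0$ in the variables $X\cup Y$. The solutions of $I_0$ in $W$ are those of $\cS$ in $W^Y$. Hence the functor $\operatorname{Hom}_{D_0}(D_0/I_0,W)$ is $0$ in the negative case and $W^{X\cup Y}$ in the positive case. By Yoneda's lemma, $D_0/I_0$ is $0$ or $\C[X\cup Y]$, respectively.

The generators of $I_0$ have polynomial size, except for the constants $N_0,\dots,N_{k-1}$ in (\ref{first}). Adjoin variables $s_0,\dots,s_{k-1}$, replace each constant $N_i$ by $\partial_{s_i}$, and add the generators
$$\partial_{s_0}-2,\qquad \partial_{s_{i+1}}-\partial_{s_i}^2\quad(0\le i<k-1).$$
Let $I$ be the resulting ideal. Its generators have degree at most $3$ and can be written down in polynomial time. The added operators generate the same left ideal as the $\partial_{s_i}-N_i$, and modulo that ideal the modified generators agree with those of $I_0$. Therefore
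$$D/I\simeq(D_0/I_0)\boxtimes\C[s]\,e^{N_0s_0+\dots+N_{k-1}s_{k-1}},$$
which proves the proposition.
\end{proof}

In the next statement an operator is given by the list of its integer coefficients and exponent vectors. The exponents may be written in unary or in binary.

\begin{theorem}\label{complete}
Each of the five properties in Theorem \ref{upper} is \EXPSPACE--complete under polynomial time many-one reductions, even for generators of degree at most $3$. Properties {\rm a)}, {\rm d)} and {\rm e)} remain \EXPSPACE--hard when $D/I$ is known to be an integrable connection on $\C^n$ of rank at most one.
\end{theorem}

\begin{proof}
The quantity $\log S$ in Theorem \ref{upper} is at most exponential in the length of the input, so the five properties are in \EXPSPACE.

Let $I$ be given by Proposition \ref{simulation}. The connection $\C[x]e^\ell$ has rank one, and it is irregular at infinity on any line on which $\ell$ is not constant. So each of a), d) and e) holds exactly when the answer to (\ref{halting}) is negative.

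Now add one variable that occurs in no generator. The module becomes $(D/I)\boxtimes D_1(\C)$. It is zero in the negative case. In the positive case it has infinite rank, and so it is not holonomic. Hence b) and c) also hold exactly when the answer is negative. Since \EXPSPACE\ is closed under complement, the theorem follows.
\end{proof}

\begin{remark}
The Weyl algebra has no single exponential Nullstellensatz. Suppose that whenever operators $P_i$ of degree at most $3$ generate $D$, one could write $1=\sum Q_iP_i$ with $\deg Q_i\le2^{n^{O(1)}}$. The proof of Theorem \ref{upper} would then decide e) for such operators in polynomial space. This contradicts Theorem \ref{complete} and the space hierarchy theorem. For the same reason, $\Delta$ cannot be replaced by $(2d)^{n^{O(1)}}$ in Theorem \ref{effective} iii).
\end{remark}

\begin{remark}
Packing turns a presentation of any finitely generated module $M$ into a cyclic presentation of $M\boxtimes\C[Y]$. The latter is zero, holonomic or regular holonomic exactly when $M$ is, and it has the same rank. So the five problems are also \EXPSPACE--complete for systems with several unknown functions.
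\end{remark}

\begin{thebibliography}{99}

\bibitem{And} Y. Andr\'e, \emph{An algebraic proof of Deligne's regularity criterion for integrable connections}, arXiv:math/0701895.

\bibitem{AGS} R. Andrews, A. Garg and \'E. Schost, \emph{Hilbert's Nullstellensatz is in the counting hierarchy}, arXiv:2602.17904.

\bibitem{AL} M. Aschenbrenner and A. Leykin, \emph{Degree bounds for Gr\"obner bases in algebras of solvable type}, J. Pure Appl. Algebra 213 (2009), 1578--1605; arXiv:0710.4945.

\bibitem{ACG} A. Assi, F.J. Castro-Jim\'enez and M. Granger, \emph{How to calculate the slopes of a $\mathcal D$--module}, Compositio Math. 104 (1996), 107--123.

\bibitem{Bor} A. Borodin, \emph{On relating time and space to size and depth}, SIAM J. Comput. 6 (1977), 733--744.

\bibitem{BGH} A. Borodin, J. von zur Gathen and J. Hopcroft, \emph{Fast parallel matrix and GCD computations}, Inform. and Control 52 (1982), 241--256.

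\bibitem{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986), 3--134.

\bibitem{CG} A. Chistov and D. Grigoriev, \emph{Complexity of Janet basis of a $D$--module}, arXiv:0704.1257.

\bibitem{Del} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970, with erratum.

\bibitem{FMR} P.C. Fischer, A.R. Meyer and A.L. Rosenberg, \emph{Counter machines and counter languages}, Math. Systems Theory 2 (1968), 265--283.

\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$D$--modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem{KK} M. Kashiwara and T. Kawai, \emph{On holonomic systems of microdifferential equations III}, Publ. Res. Inst. Math. Sci. 17 (1981), 813--979.

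\bibitem{Katz} N.M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{Kol} J. Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

\bibitem{KM} K. K\"uhnle and E.W. Mayr, \emph{Exponential space computation of Gr\"obner bases}, Proc. ISSAC 1996, ACM, 63--71.

\bibitem{LM} Y. Laurent and Z. Mebkhout, \emph{Pentes alg\'ebriques et pentes analytiques d'un $\mathcal D$--module}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 39--69.

\bibitem{Lip} R.J. Lipton, \emph{The reachability problem requires exponential space}, Research Report 62, Department of Computer Science, Yale University, 1976.

\bibitem{MM} E.W. Mayr and A.R. Meyer, \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. 46 (1982), 305--329.

\bibitem{Mul} K. Mulmuley, \emph{A fast parallel algorithm to compute the rank of a matrix over an arbitrary field}, Combinatorica 7 (1987), 101--104.

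\bibitem{Oaku} T. Oaku, \emph{Regular $b$--functions of $D$--modules}, J. Pure Appl. Algebra 213 (2009), 1545--1557.

\bibitem{SST} M. Saito, B. Sturmfels and N. Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem{Ste} A. Steiner, \emph{A new formulation of regular singularity}, arXiv:2406.14253.

\bibitem{Zei} D. Zeilberger, \emph{A holonomic systems approach to special functions identities}, J. Comput. Appl. Math. 32 (1990), 321--368.

\end{thebibliography}

\end{document}
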